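\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\bG}{\boldsymbol G}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The size of linear presentations of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any vector bundle of rank $e$ on $\PP^n$, $n\ge2$. Truncating its module of sections presents $E(m)$ by a linear matrix of constant rank with about $em^n/n!$ rows. We prove that, as $m\to\infty$, the least possible number of rows lies between $(e+\sqrt e-o(1))m$ and $(e+C_n\sqrt e)m+O(1)$, where $C_n$ depends only on $n$. On the plane it equals $(e+\sqrt e)m+O(\sqrt m)$.
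\end{abstract}

\maketitle

\section*{Introduction}

An $a\times b$ matrix of linear forms in $n+1$ variables has constant rank if its rank is the same at all points of $\PP^n$. This happens exactly when the cokernel of the corresponding map $\OO_{\PP^n}(-1)^b\to\OO_{\PP^n}^a$ is a vector bundle. Vector bundles have been used to study such matrices since the work of Sylvester, Westwick, and Eisenbud and Harris \cite{Syl,Wes87,EH}. Conversely, one can fix the bundle and look for a matrix presenting it, preferably a small one.

Boralevi, Faenzi and Lella \cite{BFL} proposed a general method for this. Let $E$ be a bundle of rank $e$ and $\bE=\HH^0_*(E)$. For large $m$, the truncation $\bE_{\ge m}$ has a linear presentation matrix, with $h^0(E(m))\sim em^n/n!$ rows. Their main results \cite[Theorems 1.1 and 1.3]{BFL} shrink this matrix by passing to the kernel of a surjection $\mu:\bE_{\ge m}\to\bG$, typically with $\bG$ Artinian. They require that $\bG$ be linearly presented up to order $2$, that $\mu$ be surjective on first syzygies, and that it have Artinian cokernel on second syzygies. In their examples these conditions are checked case by case. The theorems do not say whether a suitable $\mu$ exists, or how small the matrix can become.

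Further constructions come from evaluation maps and syzygy bundles \cite{MM,MaM}, from representation theory \cite{LM,BFL2} and, for skew-symmetric matrices, from instantons and bundles on the plane \cite{BFM,BM}. For line bundles the optimal size is known. Westwick's matrices \cite{Wes90}, see also \cite{BFL2}, present $\OO_{\PP^n}(m)$ with $nm+1$ rows, and Yang \cite[Theorem D]{Yang} recently proved, over $\mathbb C$, that no smaller number is possible. We are not aware of a corresponding result for arbitrary bundles.

In this paper we show that, for every bundle $E$ and in every characteristic, the least number of rows grows linearly in $m$, at a rate $e+\Theta_n(\sqrt e)$. Thus the leading term $e$ and the order of the next term are both determined, and neither depends on $E$ beyond its rank. On the plane we find the exact rate. These are Theorems \ref{thmA} and \ref{thmB}. The exact rate remains open when $n\ge3$ and $e\ge2$.

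The construction starts from a Steiner bundle $S$ with determinant $\OO(k)$, which has only $k+\rk S$ independent sections. Wedging with fixed sections maps $S$ to $\OO(k)$, but fails to be surjective in codimension two. We let the sections depend on a point of an auxiliary surface, so that over each point of $\PP^n$ the failure is confined to a finite set. Cohomology along the surface then ignores it, and gives a presentation of $p^2$ copies of a line bundle by $(p+\delta)^2$ copies of $S$, up to terms of bounded size, with $\delta$ depending only on $n$. Finally we lift this presentation to $E(m)$. Pushing a complex forward from a product is an idea that goes back to Kempf; our use of it is inspired by the pure resolutions of Eisenbud and Schreyer \cite[\S5]{ES}.

The theorems are stated in \S\ref{main}, where we also prove the lower bound. The building blocks are studied in \S\ref{blocks} and assembled in \S\ref{construction}. The plane is treated in \S\ref{plane}, and \S\ref{comparison} compares the outcome with earlier methods.

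\section{Main results}\label{main}

\subsection{Notation and preliminaries}

The field $\kk$ is algebraically closed, of any characteristic. We fix $n\ge2$ and put $R=\kk[x_0,\dots,x_n]$ and $\OO=\OO_{\PP^n}$. The fibre of a bundle $G$ at a point $x$ is denoted by $G_x$.

\begin{defn}
A \emph{linear presentation} of a coherent sheaf $F$ is an exact sequence
\begin{equation}\label{pres}
\OO(-1)^b\xrightarrow{A}\OO^a\longrightarrow F\longrightarrow0 .
\end{equation}
We write $\alpha(F)$ for the least possible $a$, and $\alpha(F)=\infty$ if there is no such sequence.
\end{defn}

If $F$ is a bundle of rank $e$, then $A$ has constant rank $a-e$.

For a subspace $V\subset\HH^0(F)$, let $\Syz(V)$ be the kernel of $V\otimes R_1\to\HH^0(F(1))$, and let $C(V)$ be the cokernel of $\Syz(V)\otimes\OO(-1)\to V\otimes\OO$. We say that $V$ \emph{presents} $F$ if the natural map $C(V)\to F$ is an isomorphism. We use the following facts.
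\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A morphism $F_1\to F_2$ sending $V_1$ into $V_2$ induces a morphism $C(V_1)\to C(V_2)$.
\item\label{P2} Given \eqref{pres}, the image $V$ of $\kk^a$ presents $F$. Indeed, the columns of $A$ give linear syzygies of $V$, so the identity of $F$ factors as $F\twoheadrightarrow C(V)\to F$. Hence $\alpha(F)$ is the least dimension of a presenting subspace.
\item\label{P3} If $V$ presents $F$, the quotient of $F$ by sections $v_1,\dots,v_s\in V$ has a linear presentation with generators $V$. One simply adds the relations $x_iv_j$.
\item\label{P4} If $F$ is $0$-regular, then $\HH^0(F)$ presents $F$, $\HH^1(F)=0$ and $R_1\HH^0(F)=\HH^0(F(1))$; see \cite[Chapter 4]{Eis}.
\item\label{P5} If a space of sections generates a bundle of rank $r$, then so do $r+n$ general elements of it. If $r>n$, then $r-n$ general elements span a trivial subbundle. These are Serre's dimension counts; see \cite[Chapter I, \S4.3]{OSS}.
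\end{enumerate}

For a bundle $F$ of rank $e$, every pair $(a,b)$ with $a\ge\alpha(F)$ and $b\ge a-e+n$ occurs in \eqref{pres}. To see this, add diagonal blocks $(x_0,\dots,x_n)$ to a smallest matrix, and take general combinations of the columns using \ref{P5}. So we only keep track of the number of rows.

\subsection{Main Theorems}

For $e\ge1$ and $j\ge0$, set
\[
p_j(y)=\sum_{i=0}^j(-1)^i\binom ei\frac{y^{j-i}}{(j-i)!}=\Big(1-\frac d{dy}\Big)^e\,\frac{y^j}{j!}.
\]
Up to sign, this is the Laguerre polynomial $L_j^{(e-j)}$. Its roots are real, by Rolle's theorem applied repeatedly to functions $\exp(-y)p(y)$. Let $\lambda_{n,e}$ be the largest root of $p_n$. Since $p_j'=p_{j-1}$, we have
\[
\lambda_{n,e}\ge\lambda_{2,e}=e+\sqrt e .
\]
We also put
\[
\delta=\sum_{j=1}^n\lfloor n/j\rfloor,\qquad
\Lambda_{n,e}=\min\Big\{n(n+e),\ \big(\sqrt e+2\delta\big)^2+2n(\delta+1)^2\Big\}.
\]
Thus $\Lambda_{n,e}\le e+C_n\sqrt e$ for a constant $C_n$ depending only on $n$.

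\begin{thm}\label{thmA}
Let $E$ be any vector bundle of rank $e\ge1$ on $\PP^n$. Then:
\begin{enumerate}[label=\roman*)]
\item\label{upper} there is a constant $C_E$ such that $\alpha(E(m))\le\Lambda_{n,e}\,m+C_E$ for all $m\gg0$;
\item\label{lower} $\liminf_{m\to\infty}\alpha(E(m))/m\ge\lambda_{n,e}$.
\end{enumerate}
In particular,
\[
e+\sqrt e\ \le\ \liminf_{m\to\infty}\frac{\alpha(E(m))}m\ \le\ \limsup_{m\to\infty}\frac{\alpha(E(m))}m\ \le\ e+C_n\sqrt e .
\]
\end{thm}

On the plane the lower bound is attained, and one can say more.

\begin{thm}\label{thmB}
A vector bundle $F$ of rank $e$ on $\PP^2$ has a linear presentation if and only if it is $0$-regular. In that case, put $N=h^0(F(-1))$ and $d=\alpha(F)-e-c_1(F)$. Then $d\ge0$, and:
\begin{enumerate}[label=\roman*)]
\item\label{Bi} $\binom{d+1}2\ge N$;
\item\label{Bii} $d\le d_1+\dots+d_s$ whenever $N=\sum_i\binom{d_i+1}2$ with all $d_i\ge0$.
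\end{enumerate}
Consequently $\alpha(E(m))=(e+\sqrt e)\,m+O(\sqrt m)$ for every bundle $E$ of rank $e$ on $\PP^2$.
\end{thm}

The lower bounds come from Chern classes, in the spirit of \cite{Syl,Wes87}. If $F$ is a bundle, dualizing and twisting \eqref{pres} gives an exact sequence of bundles
\begin{equation}\label{dual}
0\longrightarrow F^*(-1)\longrightarrow\OO(-1)^a\longrightarrow\OO^b\longrightarrow Q\longrightarrow0 .
\end{equation}
The bundle $Q$ is globally generated, so its Chern classes, viewed as integers, are nonnegative \cite[Example 12.1.7]{Ful}.

\begin{proof}[Proof of Theorem \ref{thmA} \ref{lower}]
Suppose that $a=\alpha(E(m))$ satisfies $a/m\to\beta<\infty$ along a sequence of values of $m$. Let $h$ be the hyperplane class. By \eqref{dual},
\[
c(Q)=c(E^*(-m-1))\,(1-h)^{-a}.
\]
We have $c_i(E^*(-m-1))=(-1)^i\binom eim^i+O(m^{i-1})$, and the coefficient of $h^i$ in $(1-h)^{-a}$ is $a^i/i!+O(m^{i-1})$. Hence $c_j(Q)/m^j\to p_j(\beta)$, and so $p_j(\beta)\ge0$ for $0\le j\le n$. As $p_0=1$, Taylor's formula gives
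\[
p_n(\beta+y)=\sum_{j=0}^np_{n-j}(\beta)\frac{y^j}{j!}>0\qquad\text{for all }y>0 .
\]
Therefore $\beta\ge\lambda_{n,e}$.
\end{proof}

\section{A closer look at the building blocks}\label{blocks}

\subsection{Gluing presentations}

The first lemma is a form of the horseshoe lemma.

\begin{lem}\label{horseshoe}
Let $0\to F'\to F\to F''\to0$ be exact, and let $V'$ present $F'$. Take a linear presentation of $F''$ with $a$ generators, and suppose that these lift to sections of $F$. Assume that each relation, evaluated on the lifts, gives an element of $R_1V'$. Then $\alpha(F)\le\dim V'+a$.
\end{lem}

\begin{proof}
Correct each relation by an element of $V'\otimes R_1$ so that it holds in $F$, and add the linear syzygies of $V'$. This gives a block triangular linear matrix with $\dim V'+a$ rows. Its cokernel $C$ maps to $F$ and sits in an exact sequence $F'\to C\to F''\to0$. The map $C\to F$ is compatible with the identities of $F'$ and $F''$, so it is an isomorphism.
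\end{proof}

The second lemma transfers a presentation of $\OO(k)$ to an arbitrary bundle. Only the rank of the bundle multiplies its size.

\begin{lem}\label{transfer}
Let $F$ be a $0$-regular bundle generated by $U\subset\HH^0(F)$. Let $W\subset R_k$ present $\OO(k)$, and let $\Pi\subset W$ be a base point free subspace. Then
\[
V=W\cdot U+\Pi\cdot\HH^0(F)
\]
presents $F(k)$.
\end{lem}

\begin{proof}
By \ref{P1}, applied to a basis of $U$, there is a morphism $\varphi:U\otimes\OO(k)\to C(V)$ sending the section $u\otimes w$, $w\in W$, to the class of $wu$. By \ref{P1} and \ref{P4}, each $\pi\in\Pi$ gives a morphism $\iota_\pi:F\to C(V)$ sending $v\in\HH^0(F)$ to the class of $\pi v$. The two compositions
\[
U\otimes\OO\twoheadrightarrow F\xrightarrow{\iota_\pi}C(V),\qquad
U\otimes\OO\xrightarrow{\pi}U\otimes\OO(k)\xrightarrow{\varphi}C(V)
\]
agree. So the image of $\varphi$ contains that of every $\iota_\pi$, and hence $\varphi$ is surjective. It follows that $\iota_\pi$ is surjective on the open set $\{\pi\ne0\}$. The composition of $\iota_\pi$ with $C(V)\to F(k)$ is multiplication by $\pi$, which is an isomorphism on that set. Thus $C(V)\to F(k)$ is an isomorphism there, and these open sets cover $\PP^n$.
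\end{proof}

\subsection{Line bundles}

We need Westwick's bound \cite{Wes90}. We include a short proof, by a $q$-difference variant of his matrix, that works in any characteristic.

\begin{lem}\label{westwick}
For $k\ge1$ we have $\alpha(\OO(k))\le nk+1$.
\end{lem}

\begin{proof}
Choose $q\in\kk^*$ of multiplicative order greater than $nk$, and put $f(z)=\sum_ix_iz^i$. On polynomials $g(z)$ of degree at most $nk$, consider the operator
\[
g(z)\longmapsto f(z)\,g(qz)-f(q^kz)\,g(z).
\]
It is linear in $x$, and it kills $g_0(z)=\prod_{i=0}^{k-1}f(q^iz)$, which is nonzero for all $x\ne0$. If it kills $g$, then $g/g_0$ is a rational function of degree at most $nk$ invariant under $z\mapsto qz$, hence a constant. So the operator is a map $\OO^{nk+1}\to\OO(1)^b$ of constant rank with kernel $\OO(-k)$. Its transpose presents $\OO(k)$.
\end{proof}

\subsection{Sums of copies of a determinant}

Let $P=\PP^1\times\PP^1$. Write $\OO_P(d)$ for the line bundle of bidegree $(d,d)$, and put
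\[
H_d=\HH^0(\OO_P(d)),\qquad D_p=H_{p-1}^*\quad(p\ge1).
\]
Then $\dim D_p=p^2$. Transposing multiplication gives contraction maps $H_d\otimes D_{p+d}\to D_p$, which we write as products. In this subsection and in \S\ref{construction} we set $d_j=\lfloor n/j\rfloor$, so that $\delta=d_1+\dots+d_n$.

Let $G$ be a globally generated bundle of rank $n+1$ on $\PP^n$. Consider tuples $\sigma=(\sigma_1,\dots,\sigma_n)$ with $\sigma_j\in\HH^0(G)\otimes H_{d_j}$. We call $\sigma$ \emph{good} if, for every $x\in\PP^n$, the vectors $\sigma_1(x,z),\dots,\sigma_n(x,z)$ of $G_x$ are linearly dependent for only finitely many $z\in P$.

\begin{lem}\label{good}
Good tuples form a nonempty Zariski open set.
\end{lem}

\begin{proof}
Openness follows from semicontinuity of fibre dimension, since $P$ and $\PP^n$ are proper. For existence we choose $\sigma_n,\sigma_{n-1},\dots,\sigma_1$ in turn. Suppose that, for every $x$, the sections $\sigma_{j+1},\dots,\sigma_n$ are independent outside a finite set $Z_x\subset P$.

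Fix $x$, and in each ruling of $P$ fix $d_j+1$ distinct lines avoiding $Z_x$. Call $\sigma_j$ bad at $x$ if the locus where $\sigma_j,\dots,\sigma_n$ are dependent is infinite. That locus then contains a curve, which meets all the chosen lines of one ruling, say at $z_0,\dots,z_{d_j}$.

Points on distinct lines of one ruling impose independent conditions on $H_{d_j}$, as long as there are at most $d_j+1$ of them. At each $z_i$, the span of $\sigma_{j+1},\dots,\sigma_n$ has codimension $j+1$ in $G_x$. So, for fixed $z_0,\dots,z_{d_j}$, asking that $\sigma_j$ lie in this span at all these points imposes $(j+1)(d_j+1)$ independent linear conditions. The points move in a family of dimension $d_j+1$. Hence the sections that are bad at $x$ have codimension at least $j(d_j+1)>n$. As $x$ varies in dimension $n$, a general $\sigma_j$ is bad at no point.
\end{proof}

Given $\sigma$, define
\[
\omega:G\longrightarrow\det G\otimes H_\delta,\qquad v\longmapsto v\wedge\sigma_1\wedge\dots\wedge\sigma_n .
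\]

\begin{prop}\label{key}
If $\sigma$ is good, then for each $p\ge1$ contraction with $\sigma$ and $\omega$ gives an exact sequence
\[
\bigoplus_{j=1}^nD_{p+\delta+d_j}\otimes\OO\xrightarrow{\ \sigma\ }D_{p+\delta}\otimes G\xrightarrow{\ \omega\ }D_p\otimes\det G\longrightarrow0 .
\]
\end{prop}

\begin{proof}
This is a complex, because $\omega(\sigma_j)=0$. Fix $x\in\PP^n$. By Cramer's rule, the sequence
\[
0\longrightarrow\det G_x^*\otimes\OO_P(-\delta)\longrightarrow G_x^*\otimes\OO_P\longrightarrow\bigoplus_j\OO_P(d_j)\longrightarrow0
\]
is exact outside a finite subset of $P$. Removing a finite set from a smooth surface does not change the sections of a vector bundle. So, twisting by $\OO_P(p-1+\delta)$ and taking sections, we get an exact sequence
\[
0\longrightarrow\det G_x^*\otimes H_{p-1}\longrightarrow G_x^*\otimes H_{p-1+\delta}\longrightarrow\bigoplus_jH_{p-1+\delta+d_j}.
\]
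Its transpose is the fibre of our complex at $x$. Therefore the second map of the complex is surjective, its kernel is a subbundle, and the first map is onto this subbundle on every fibre.
\end{proof}

\section{Construction of small linear presentations}\label{construction}

We now prove Theorem \ref{thmA} \ref{upper}. Replacing $E$ by a twist only changes the constant $C_E$.

\subsection{The bound $n(n+e)$}

Fix $c$ such that $F=E(c)$ is $0$-regular, and let $k=m-c\ge1$. By Lemma \ref{westwick} and \ref{P5}, we can apply Lemma \ref{transfer} with $\dim W\le nk+1$, $\dim U\le e+n$ and $\dim\Pi\le n+1$. This gives
\[
\alpha(E(m))\le(e+n)(nk+1)+(n+1)\,h^0(E(c)).
\]
The rest of this section proves the second bound in $\Lambda_{n,e}$.

\subsection{The choices}

Put $t=\max\{e-n,0\}$. A high twist of $E^*$ has a trivial subbundle of rank $t$, by \ref{P5}. So, after twisting $E$, there is an exact sequence of bundles
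\begin{equation}\label{serre}
0\longrightarrow E'\longrightarrow E\longrightarrow\OO^t\longrightarrow0,\qquad \rk E'\le n .
\end{equation}
Fix $c\ge1$ such that $E'(c)$ is $0$-regular. Let $m>c$, and put $k=m-c$.

Let $S$ be a Steiner bundle with resolution
\[
0\longrightarrow\OO(-1)^k\longrightarrow\OO^{k+n}\longrightarrow S\longrightarrow0 .
\]
For instance, take Schwarzenberger's bundle \cite{Sch}, where the first map is multiplication by $\sum_ix_iz^i$ on polynomials in $z$ of degree less than $k$. Then $S$ has rank $n$ and determinant $\OO(k)$, and it is presented by $\HH^0(S)$, which has dimension $k+n$.

For $1\le j\le n$, choose general elements
\[
s_j\in\HH^0(S)\otimes H_{d_j},\qquad f_j\in R_c\otimes H_{d_j},\qquad f_j'\in H_{d_j}.
\]
By Lemma \ref{good}, the tuple $(f_j,s_j)_j$ is good for $\OO(c)\oplus S$, and the tuple $(f'_j,s_j)_j$ is good for $\OO\oplus S$. Write
\[
g=s_1\wedge\dots\wedge s_n=\sum_{\nu=1}^{(\delta+1)^2}\pi_\nu\otimes\theta_\nu\in R_k\otimes H_\delta,
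\]
where $(\theta_\nu)$ is a basis of $H_\delta$. Let $g_j:S\to\OO(k)\otimes H_{\delta-d_j}$ send $s$ to the wedge product obtained from $g$ by putting $s$ in place of $s_j$. Then
\begin{equation}\label{cramer}
g_j(s_j)=g,\qquad g_j(s_i)=0\quad\text{for }i\ne j .
\end{equation}
For $\OO(c)\oplus S$ the map $\omega$ is
\begin{equation}\label{omega}
\omega(f,s)=f\,g-\sum_jf_j\,g_j(s).
\end{equation}
For $\OO\oplus S$ the same formula holds with $f'_j$ in place of $f_j$.

\subsection{A presentation of $E'(m)$}

Apply Proposition \ref{key} to $\OO\oplus S$, with $p=1$. It exhibits $\OO(k)$ as a quotient of $D_{1+\delta}\otimes(\OO\oplus S)$ by global sections. By \ref{P2} and \ref{P3}, the image $W\subset R_k$ of $D_{1+\delta}\otimes\HH^0(\OO\oplus S)$ presents $\OO(k)$, and
\[
\dim W\le(\delta+1)^2(k+n+1).
\]
By \eqref{omega}, the sections of the trivial summand map onto the span of the $\pi_\nu$. So $W$ contains all the $\pi_\nu$.

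Let $\Pi\subset W$ be spanned by the $\pi_\nu$ and by $n+1$ elements of $W$ with no common zero. The bundle $E'(c)$ is generated by at most $2n$ sections. Lemma \ref{transfer} now gives a subspace $V'$ presenting $E'(m)$ such that
\begin{equation}\label{contains}
\pi_\nu\cdot\HH^0(E'(c))\subset V'\quad\text{for all }\nu,
\end{equation}
and
\begin{equation}\label{sizeprime}
\dim V'\le2n(\delta+1)^2(k+n+1)+\big((\delta+1)^2+n+1\big)\,h^0(E'(c)).
\end{equation}
If $t=0$, we are done. From now on we assume $t>0$.

\subsection{A presentation of $\OO(m)^t$}

By Lagrange's theorem, $t=\sum_ip_i^2$ for at most four positive integers $p_i$. Put
\[
D=\bigoplus_iD_{p_i},\qquad D^+=\bigoplus_iD_{p_i+\delta},\qquad D^{(j)}=\bigoplus_iD_{p_i+\delta+d_j},
\]
and identify $\kk^t$ with $D$. Since $\sum_ip_i\le2\sqrt t$, we have
\begin{equation}\label{sizeD}
\dim D^+=\sum_i(p_i+\delta)^2\le(\sqrt t+2\delta)^2 .
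\end{equation}
Proposition \ref{key}, applied to $\OO(c)\oplus S$ and to each $p_i$, gives an exact sequence
\[
\bigoplus_jD^{(j)}\otimes\OO\longrightarrow D^+\otimes(\OO(c)\oplus S)\xrightarrow{\ \omega\ }D\otimes\OO(m)\longrightarrow0 .
\]
Hence $D\otimes\OO(m)$ has a linear presentation with generators $D^+\otimes(R_c\oplus\HH^0(S))$ and with three kinds of relations:
\begin{enumerate}[label=(\alph*)]
\item\label{ra} the elements of $D^+\otimes\Syz(\HH^0(S))$;
\item\label{rb} the products of a variable with the contraction of some $(f_j,s_j)$ against an element of $D^{(j)}$;
\item\label{rc} the elements of $D^+\otimes\Syz(R_c)$.
\end{enumerate}

\subsection{Lifting to $E(m)$}

As $\HH^1(E'(c))=0$, the map $\HH^0(E(c))\to D\otimes R_c$ coming from \eqref{serre} has a linear section $\tau$. We repeat formula \eqref{omega}, but keep $R_c$ as a separate tensor factor:
\[
\hat\omega:(R_c\otimes\OO)\oplus S\longrightarrow R_c\otimes\OO(k)\otimes H_\delta,\qquad
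\hat\omega(f,s)=f\otimes g-\sum_jf_j\otimes g_j(s).
\]
Here the factors of $f_j$ and $g_j(s)$ that come from $P$ are multiplied. Contracting with $D^+$ and applying $\tau$, we get a morphism
\[
\psi:D^+\otimes\big((R_c\otimes\OO)\oplus S\big)\longrightarrow D\otimes R_c\otimes\OO(k)\xrightarrow{\ \tau\ }E(m).
\]
On global sections, $\psi$ lifts the generators of $D\otimes\OO(m)$ to $E(m)$. Let us evaluate the relations on these lifts.

Relations \ref{ra} give zero, because $\psi$ is a morphism of sheaves on $D^+\otimes S$.

Relations \ref{rb} give zero, because $\hat\omega(f_j,s_j)=f_j\otimes g-f_j\otimes g=0$ by \eqref{cramer}.

For \ref{rc}, take $\xi\in D^+$ and $\phi_0,\dots,\phi_n\in R_c$ with $\sum_ix_i\phi_i=0$. The corresponding relation gives
\[
\sum_\nu\pi_\nu\,y_\nu,\qquad\text{where}\quad y_\nu=\sum_ix_i\,\tau(\theta_\nu\xi\otimes\phi_i)\in\HH^0(E(c+1)).
\]
The image of $y_\nu$ in $D\otimes R_{c+1}$ is $\theta_\nu\xi\otimes\sum_ix_i\phi_i=0$. Hence $y_\nu$ lies in $\HH^0(E'(c+1))=R_1\HH^0(E'(c))$. By \eqref{contains}, the sum $\sum_\nu\pi_\nu y_\nu$ lies in $R_1V'$.

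We may therefore apply Lemma \ref{horseshoe} to \eqref{serre} twisted by $\OO(m)$. It gives
\[
\alpha(E(m))\le\dim V'+\dim D^+\cdot(k+n+\dim R_c).
\]
The integer $c$ does not depend on $m$, and $k\le m$. So \eqref{sizeprime} and \eqref{sizeD} yield
\[
\alpha(E(m))\le\Big(\big(\sqrt e+2\delta\big)^2+2n(\delta+1)^2\Big)m+C_E .
\]
This completes the proof of Theorem \ref{thmA}.\qed

\section{Vector bundles on the plane}\label{plane}

On $\PP^2$, a locus of codimension two is a finite set of points. This makes a more economical construction possible.

\begin{proof}[Proof of Theorem \ref{thmB}]
A $0$-regular bundle has a linear presentation by \ref{P4}. Conversely, take \eqref{pres} and let $I$ be the image of $A$. Then $\HH^1(F(-1))$ embeds in $\HH^2(I(-1))$, which is a quotient of $\HH^2(\OO(-2)^b)=0$. Also, $\HH^2(F(-2))$ is a quotient of $\HH^2(\OO(-2)^a)=0$. So $F$ is $0$-regular.

Let us prove \ref{Bi}. By regularity and Riemann--Roch,
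\[
N=\chi(F(-1))=\ch_2(F)+\tfrac12c_1(F),\qquad h^0(F)=N+e+c_1(F).
\]
Take $a=\alpha(F)$ in \eqref{dual}. Then $c_1(Q)=a-e-c_1(F)=d$, so $d\ge0$. Moreover
\[
\ch_2(Q)=\ch_2(F)+c_1(F)+\tfrac e2-\tfrac a2=N-\tfrac d2 .
\]
Hence $0\le c_2(Q)=\frac12d^2-\ch_2(Q)=\binom{d+1}2-N$.

For \ref{Bii}, choose $N$ general points of $\PP^2$ and a general one-dimensional quotient of the fibre of $F$ at each of them. If $T$ is this set of points, we get an exact sequence
\[
0\longrightarrow F'\longrightarrow F\longrightarrow\OO_T\longrightarrow0 .
\]
General points of the irreducible variety $\PP(F)$ impose independent conditions on any linear system, up to its dimension. So $\HH^0(F(-1))\to\HH^0(\OO_T(-1))$ is an isomorphism. It follows that $F'$ is $0$-regular, and that $h^0(F')=h^0(F)-N=e+c_1(F)$.

Split $T$ into subsets $T_i$ of $\binom{d_i+1}2$ points, omitting the indices with $d_i=0$. As the points are general, the ideal sheaf of $T_i$ has a Hilbert--Burch resolution
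\[
0\longrightarrow\OO(-d_i-1)^{d_i}\longrightarrow\OO(-d_i)^{d_i+1}\longrightarrow\mathcal I_{T_i}\longrightarrow0 ;
\]
see \cite[Chapter 3]{Eis}. Dualizing and twisting, we obtain a linear presentation of $\mathcal Ext^1(\mathcal I_{T_i},\OO)\simeq\OO_{T_i}$ with $d_i$ generators. Thus $\alpha(\OO_T)\le\sum_id_i$. By \ref{P4}, the hypotheses of Lemma \ref{horseshoe} hold with $V'=\HH^0(F')$, and this proves \ref{Bii}.

Finally, let $d_1$ be the largest integer with $\binom{d_1+1}2\le N$. The difference is at most $d_1\le\sqrt{2N}$, and by Gauss's theorem it is a sum of three triangular numbers. Therefore
\[
\sqrt{2N}-\tfrac12\ \le\ d\ \le\ \sqrt{2N}+\sqrt6\,(2N)^{1/4}.
\]
For $F=E(m)$ we have $c_1(F)=em+O(1)$ and $2N=em^2+O(m)$. The last assertion follows.
\end{proof}

\begin{ex}
If $N=\binom{d+1}2$ is a triangular number, Theorem \ref{thmB} gives $\alpha(F)=e+c_1(F)+d$ exactly. The tree in \cite[Figure 1]{BFL} starts from a bundle of rank $2$ whose linear resolution has Betti numbers $24,37,15$. Here $c_1=7$ and $N=15$, so $\alpha=14$. The $14\times13$ matrix found there by computer thus has the least possible number of rows.
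\end{ex}

\section{Comparison with other strategies}\label{comparison}

We first translate Theorem \ref{thmA} into the language of truncated modules.

\begin{cor}\label{modules}
Let $E$ be any bundle of rank $e$ on $\PP^n$, and let $\bE=\HH^0_*(E)$. For all $m\gg0$ there are an Artinian module $\bG$ and a surjection $\mu:\bE_{\ge m}\to\bG$ such that:
\begin{enumerate}[label=\roman*)]
\item $\ker\mu$ is generated by at most $\Lambda_{n,e}\,m+C_E$ elements of degree $m$;
\item the linear part of the presentation matrix of $\ker\mu$ has constant corank $e$ and cokernel $E(m)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take a subspace $V\subset\bE_m$ of dimension $\alpha(E(m))$ presenting $E(m)$, and put $\bG=\bE_{\ge m}/RV$. This module is Artinian because $V$ generates $E(m)$. The linear part of the presentation of $RV$ has cokernel $C(V)\simeq E(m)$.
\end{proof}

So the conclusion of \cite[Theorem 1.3]{BFL} can always be reached, with a matrix of size linear in $m$. We do not claim that $\bG$ is linearly presented up to order $2$, and the proof does not need it. On the other hand, Theorem \ref{thmA} \ref{lower} applies to every linear matrix with cokernel $E(m)$, however it is obtained.

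\begin{ex}
Let $E$ be a rank $2$ instanton bundle on $\PP^3$, of any charge. Truncation gives about $m^3/3$ rows, whereas all limit points of $\alpha(E(m))/m$ lie in $[3+\sqrt3,\,15]$. For the Horrocks--Mumford bundle, truncation gives about $m^4/12$ rows, and the limit points lie in $[6,24]$.
\end{ex}

Projecting a larger matrix, as in \cite[\S5]{BFL}, preserves its rank, and so it cannot lower the order of growth. Linear growth alone can be obtained by tensoring Westwick's matrix with a presentation of a fixed twist $E(c)$. The resulting rate is $n\,\alpha(E(c))$, which depends on $E$ and not only on its rank. Even for a trivial bundle, a direct sum of Westwick's matrices has rate $ne$. Theorem \ref{thmA} shows that, for large $e$, the factor $n$ can be removed, and that this is best possible.

\begin{rem}
It is natural to ask whether
\[
\lim_{m\to\infty}\alpha(E(m))/m=\lambda_{n,e}
\]
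for every bundle $E$ of rank $e$ on $\PP^n$. This holds for $n=2$ by Theorem \ref{thmB}. It holds for $e=1$ by Lemma \ref{westwick}, since $\lambda_{n,1}=n$; over $\mathbb C$ this case is due to Westwick and Yang. We have not settled any other case.

The remaining gap for large $e$ is in the coefficient of $\sqrt e$. The generating function $\sum_jp_j(y)s^j=\exp(ys)(1-s)^e$ shows that $n!\,e^{-n/2}p_n(e+y\sqrt e)$ tends to the Hermite polynomial $\mathit{He}_n(y)$ as $e\to\infty$. If $\eta_n$ denotes the largest root of $\mathit{He}_n$, then for fixed $n$
\[
\lambda_{n,e}=e+(\eta_n+o(1))\sqrt e,\qquad \Lambda_{n,e}=e+(4\delta+o(1))\sqrt e .
\]
As $n$ grows, $\eta_n\sim2\sqrt n$, while $\delta\sim n\log n$.
\end{rem}

\end{document}
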